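\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Exact Capacity Theorems for the Gaussian Interference Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exact capacities of Gaussian interference channels (ICs) whose outputs are fed back to all transmitters. For a $K$-user channel whose matrix is a multiple of a unitary matrix, we find the entire capacity region under a total power constraint. When the direct links are equally strong, we also find the symmetric capacity under individual constraints, in closed form for every $K$, $\SNR$ and $\INR$. Behind both results is an exact relation between rates and received powers, which also holds for every invertible two-user channel. Under individual power constraints, we obtain the two-user sum capacity on an open set of real channels, and on an open set of complex channels with one strong cross link. On the latter set it equals the outer bound of Suh and Tse. The main scheme sends each message as an estimation error with respect to all outputs, and makes it arrive as an estimation error with respect to the intended output alone.
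\end{abstract}

\section{Introduction}

Exact capacities with feedback are known for few Gaussian channels. Feedback leaves the capacity of a memoryless point-to-point channel unchanged~\cite{Shannon}, and Schalkwijk and Kailath attained this capacity by repeatedly sending the receiver's estimation error~\cite{SK}. Ozarow extended their method to find the capacity region of the two-user multiple access channel (MAC)~\cite{Ozarow}. For the two-user interference channel (IC), Suh and Tse found the capacity region to within 2 bits and the symmetric capacity to within 1 bit, and showed that the gain from feedback is unbounded~\cite{SuhTse}. They raised the problem of closing these gaps. Apart from degenerate cases, the only exact result we know of is Kramer's theorem for two users on the single curve $\INR=\SNR-\sqrt{2\SNR}$~\cite{Kramer04}.

Can the feedback capacity of the IC be found exactly over whole ranges of signal and interference strengths, and for more than two users? We show that it can when every transmitter receives all outputs. We begin with \emph{lossless} channels, whose matrix is a multiple of a unitary matrix. Suppose that each receiver has signal power $\SNR$ and total interference power $\INR$, and write $G=\SNR+\INR$. For any number of users, the symmetric capacity is
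\begin{align}
\label{eq:Csym}
C_{\sf sym}=\log\frac{\sqrt{\SNR^2+4\,\INR\, G(1+G)}-\SNR}{2\,\INR}.
\end{align}
For two users, this is the symmetric channel of~\cite{SuhTse} with one particular value of the relative phase. The formula holds for weak, moderate and strong interference alike.

The formula comes from a more general law. Let $\kappa_{jk}$ be the fraction of the power gain of transmitter $j$ that goes to receiver $k$. We prove that the smallest power that receiver $k$ can see, when the rates are $R=(R_1,\dots,R_K)$, is
\begin{align}
\label{eq:Phi}
\Phi_k(R)=2^{R_k}\Big(1+\sum_{j\ne k}\kappa_{jk}\big(2^{R_j}-1\big)\Big),
\end{align}
and that one scheme attains these minima at all receivers together. This holds for every invertible two-user channel, and for every $K$-user channel with orthogonal columns. It gives the entire capacity region of a lossless channel under a total power constraint.

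Exact results under individual power constraints are not confined to lossless channels. The same law gives the two-user sum capacity on an open set of real channels. A second, nonlinear scheme gives it on an open set of complex channels: if $\SNR_1\ge1/4$, then the sum-rate outer bound of Suh and Tse is attained exactly once $\INR_{21}$ exceeds a finite threshold.

We do not solve the general problem. Our outer bounds apply to the model of~\cite{SuhTse}, in which each transmitter hears only its own receiver, but our schemes use additional feedback links. The symmetric channel with a general phase also remains open.

Linear feedback schemes for the IC were developed by Kramer~\cite{Kramer02,Kramer04}, Gastpar \emph{et al.}~\cite{GLSW}, and Truong and Yamamoto~\cite{Truong}. Sahai \emph{et al.}~\cite{Sahai} extended the two-user constant-gap results to other arrangements of feedback links, including ours. For $K$ users, Mohajer, Tandon and Poor~\cite{Mohajer} approximated the symmetric capacity when all cross gains are equal, and Papailiopoulos, Suh and Dimakis~\cite{PSD} studied the degrees of freedom with feedback to all transmitters. Received-power constraints were studied by Gastpar~\cite{Gastpar}. Our linear scheme combines the MAC signals of~\cite{Ozarow,JafarGoldsmith} with the local estimation errors of~\cite{Kramer02}. Our converse uses the entropy power inequality in the manner of Bergmans~\cite{Bergmans} and of Ozarow and Leung~\cite{OzarowLeung}.

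\section{Model}

The $K$-user Gaussian IC is
\begin{align}
Y(t)=HX(t)+Z(t),\qquad Y_k(t)=\sum_{j=1}^K g_{jk}X_j(t)+Z_k(t),
\end{align}
for $t=0,\dots,N-1$, where the $Z_k(t)$ are i.i.d.\ $\CN(0,1)$. The gain from transmitter $j$ to receiver $k$ is $g_{jk}$, and $h_j=(g_{j1},\dots,g_{jK})^T$ is the $j$th column of $H$. We assume throughout that $g_{kk}\neq0$, and put
\begin{align}
\SNR_k=|g_{kk}|^2,\qquad \INR_{jk}=|g_{jk}|^2,\qquad \kappa_{jk}=\frac{|g_{jk}|^2}{\|h_j\|^2}.
\end{align}
A bar denotes complex conjugation, a star denotes conjugate transposition, and logarithms are to base 2.

The messages $W_1,\dots,W_K$ are independent and uniform. The input $X_j(t)$ is a function of $W_j$ and of all past outputs $Y^{t-1}$. Receiver $k$ decodes $W_k$ from its own output sequence. The transmit and received powers of a code are
\begin{align}
P_j=\frac1N\sum_t\E|X_j(t)|^2,\qquad Q_k=\frac1N\sum_t\E|Y_k(t)|^2.
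\end{align}
By \emph{individual constraints} we mean $P_j\le1$ for all $j$. Under any power constraint, the capacity region is the closure of the set of rate tuples achievable with vanishing error probability. We write $C_{\sf sym}$ for the largest common rate and $C_{\sf sum}$ for the largest sum rate.

The channel is \emph{lossless} if $H^*H=GI$ for some $G>0$. In that case the matrix $(\kappa_{jk})$ is doubly stochastic, and every code satisfies
\begin{align}
\label{eq:conserve}
\sum_k Q_k=K+G\sum_jP_j.
\end{align}

\section{Symmetric Capacity of Lossless Channels}
\label{sec:sym}

Consider a lossless channel with $|g_{kk}|^2=\SNR$ for all $k$. Each receiver then has total interference gain $\sum_{j\neq k}|g_{jk}|^2=G-\SNR=:\INR$. We assume $\INR>0$. The individual cross gains may differ. Examples include multiples of Fourier and Hadamard matrices, all multiples of circulant unitary matrices with nonzero diagonal, and
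\begin{align}
\label{eq:twouser}
H=\begin{bmatrix}\sqrt{\SNR}&\sqrt{\INR}\\-\sqrt{\INR}&\sqrt{\SNR}\end{bmatrix}.
\end{align}

\begin{theorem}
\label{thm:sym}
Under individual constraints, the symmetric capacity of every such channel is given by~\eqref{eq:Csym}. Equivalently, $x=2^{C_{\sf sym}}$ is the positive root of
\begin{align}
\label{eq:quad}
x\,(\SNR+\INR\cdot x)=G(1+G).
\end{align}
Moreover, $C_{\sf sum}=KC_{\sf sym}$, and only the symmetric rate tuple attains this sum.
\end{theorem}

\subsection{An Achievable Scheme}

Fix $A>1$, and let $\ell=1-A^{-2}$ and $\Gamma=\diag(g_{11},\dots,g_{KK})$. Transmitter $k$ maps its message to a point $\theta_k$ of a uniform grid of about $2^{NR}$ points in the unit square of $\mathbb C$.

\textbf{Encoding:} Start from $V(0)=\theta$ and $c(0)=0$, and set
\begin{align}
X(t)&=V(t)+H^{-1}c(t),\\
V(t+1)&=A\big[V(t)-\ell H^{-1}(Y(t)-c(t))\big],\\
c(t+1)&=A\big[c(t)-\ell Y(t)+\ell\,\Gamma H^{-1}(Y(t)-c(t))\big].
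\end{align}
The vector $c(t)$ depends only on $Y^{t-1}$, and $V_j(t)$ depends only on $(\theta_j,Y^{t-1})$. Hence transmitter $j$ can compute $X_j(t)$.

Define $e(t)=\Gamma V(t)+c(t)$ and $S(t)=Y(t)-e(t)=Z(t)+(H-\Gamma)V(t)$. Substitution gives
\begin{align}
\label{eq:Vrec}
V(t+1)&=A^{-1}V(t)-A\ell H^{-1}Z(t),\\
\label{eq:erec}
e(t+1)&=A\big[e(t)-\ell Y(t)\big]=A^{-1}e(t)-A\ell S(t).
\end{align}
Both recursions are stable. All second moments are therefore bounded and converge to their stationary values.

\textbf{Decoding:} By the first equality in~\eqref{eq:erec},
\begin{align}
\ell\sum_{t<N}A^{-t}Y_k(t)=g_{kk}\theta_k-A^{-N}e_k(N).
\end{align}
Receiver $k$ thus estimates $\theta_k$ with mean square error $O(A^{-2N})$. By Chebyshev's inequality, every $R<\log A^2$ is decoded reliably.

\textbf{Power:} In steady state,~\eqref{eq:Vrec} gives $\Cov(V)=\frac{A^2-1}{G}I$. By~\eqref{eq:erec}, $Y$ is obtained from $S$ through the scalar filter $(1-Az)/(1-z/A)$, where $z$ denotes delay. This filter has modulus $A$ on the unit circle, so
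\begin{align}
\Cov(Y)=A^2\Cov(S)=A^2\Big[I+\frac{A^2-1}{G}(H-\Gamma)(H-\Gamma)^*\Big].
\end{align}
Since $\Cov(Y)=I+H\Cov(X)H^*$, it follows that
\begin{align}
\Cov(X)=\frac{A^2-1}{G}\Big[I+A^2(I-H^{-1}\Gamma)(I-H^{-1}\Gamma)^*\Big].
\end{align}
We have $H^{-1}=H^*/G$. Hence the diagonal entries of $H^{-1}\Gamma$ equal $\SNR/G$, and $(H^{-1}\Gamma)(H^{-1}\Gamma)^*=(\SNR/G)I$. Every transmitter therefore has limiting power
\begin{align}
\frac{A^2-1}{G}\Big(1+A^2\,\frac{\INR}{G}\Big).
\end{align}
This is below 1 exactly when $A^2$ is below the root of~\eqref{eq:quad}, which proves achievability.

\subsection{An Outer Bound}

Theorem~\ref{thm:outer} below shows that reliable codes need $Q_k\ge\Phi_k(R)$ in the limit. Let $\bar R$ be the average of the $K$ rates. Then
\begin{align}
\begin{split}
K(1+G)&\overset{(a)}{\ge}\sum_k\Phi_k(R)
=\frac{\SNR}{G}\sum_k2^{R_k}+\sum_k\sum_{j\ne k}\kappa_{jk}2^{R_j+R_k}\\
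&\overset{(b)}{\ge}K\Big(\frac{\SNR}{G}2^{\bar R}+\frac{\INR}{G}2^{2\bar R}\Big).
\end{split}
\end{align}
Step $(a)$ uses~\eqref{eq:conserve}. Step $(b)$ is Jensen's inequality, since the off-diagonal entries of $(\kappa_{jk})$ sum to $\INR/G$ along every row and every column. It is strict unless all rates are equal. Hence $2^{\bar R}$ is at most the root of~\eqref{eq:quad}, and Theorem~\ref{thm:sym} follows.

\section{Capacity Region}
\label{sec:region}

In this section we assume that
\begin{align}
\label{eq:cond}
K=2,\quad\text{or the columns of $H$ are mutually orthogonal.}
\end{align}
In either case, deleting any one column of $H$ leaves mutually orthogonal columns.

\subsection{An Achievable Rate Region}

\begin{theorem}
\label{thm:inner}
Let $H$ be invertible and satisfy~\eqref{eq:cond}. For all $R_1,\dots,R_K>0$ and $\epsilon>0$, there are codes with rates at least $R_k-\epsilon$, received powers $Q_k\le\Phi_k(R)+\epsilon$, and vanishing error probability.
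\end{theorem}

\begin{IEEEproof}
Put $E_j=2^{R_j}$ and $v_j=(E_j-1)/\|h_j\|^2$. Choose complex numbers $A_j$ with $|A_j|^2=E_j$; their phases are fixed below. We first construct a linear scheme of length $T$ for independent symbols $\theta_j\sim\CN(0,v_j)$.

\textbf{Encoding:} Define the global and local estimates
\begin{align}
\hat\theta_k(t)=\E[\theta_k\mid Y^{t-1}],\qquad \check\theta_k(t)=\E[\theta_k\mid Y_k^{t-1}].
\end{align}
The transmitters send $X(t)=V(t)+H^{-1}c(t)$, where
\begin{align}
\label{eq:scheme}
V_k(t)=A_k^t\big(\theta_k-\hat\theta_k(t)\big),\qquad
c_k(t)=\alpha_k(t)A_k^t\big(\hat\theta_k(t)-\check\theta_k(t)\big).
\end{align}
The deterministic coefficients $\alpha_k(t)$ are given in~\eqref{eq:alpha}. Each $X_j(t)$ is a function of $(\theta_j,Y^{t-1})$, and by induction all signals are jointly Gaussian.

\textbf{The global errors:} The vector $V(t)$ is independent of $Y^{t-1}$. Let $J(t)$ be the inverse of its covariance matrix. The new information in $Y(t)$ is $HV(t)+Z(t)$, whatever $c(t)$ is. Hence
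\begin{align}
J_{ij}(t+1)=\frac{J_{ij}(t)+h_i^*h_j}{\bar A_iA_j},\qquad J(0)=\diag(1/v_j).
\end{align}
It follows that $J_{jj}(t)=1/v_j$ for all $t$, that $J_{ij}(t)=0$ whenever $h_i\perp h_j$, and that $J_{ij}(t)\to h_i^*h_j/(\bar A_iA_j-1)$.

By~\eqref{eq:cond}, deleting row and column $k$ of $J(t)$ leaves a diagonal matrix. So the variables
\begin{align}
\label{eq:Vjk}
V_{j|k}(t)=V_j(t)-\E[V_j(t)\mid V_k(t)]=V_j(t)+v_jJ_{jk}(t)V_k(t),\qquad j\ne k,
\end{align}
have variances $v_j$, and they are independent of each other and of $(\theta_k,Y^{t-1})$.

\textbf{The local errors:} Set
\begin{align}
\label{eq:alpha}
\alpha_k(t)=g_{kk}-\sum_{j\ne k}g_{jk}v_jJ_{jk}(t),\qquad
S_k(t)=Z_k(t)+\sum_{j\ne k}g_{jk}V_{j|k}(t).
\end{align}
Then
\begin{align}
\label{eq:local}
Y_k(t)=\alpha_k(t)V_k(t)+c_k(t)+S_k(t)=\alpha_k(t)A_k^t\big(\theta_k-\check\theta_k(t)\big)+S_k(t).
\end{align}
The term $S_k(t)$ is independent of $(\theta_k,Y^{t-1})$ and has variance
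\begin{align}
\sigma_k^2=1+\sum_{j\ne k}|g_{jk}|^2v_j=\Phi_k(R)/E_k.
\end{align}
With $p_k(t)=1/\Var(\theta_k\mid Y_k^{t-1})$, equation~\eqref{eq:local} gives
\begin{align}
\label{eq:prec}
p_k(t+1)=p_k(t)+\frac{|\alpha_k(t)|^2E_k^t}{\sigma_k^2},\qquad
\E|Y_k(t)|^2=\sigma_k^2\,\frac{p_k(t+1)}{p_k(t)}.
\end{align}

The coefficient $\alpha_k(t)$ has a limit $\alpha_k$. For orthogonal columns, $\alpha_k=g_{kk}\ne0$. For $K=2$ and $j\neq k$,
\begin{align}
\alpha_k=g_{kk}-\frac{g_{jk}v_j\,h_j^*h_k}{\bar A_jA_k-1},
\end{align}
which vanishes for at most one value of the phase of $\bar A_1A_2$. We choose the phases so that every $\alpha_k$ is nonzero. By~\eqref{eq:prec}, $p_k(t)/E_k^t$ then has a positive finite limit. Therefore
\begin{align}
\frac1TI(\theta_k;Y_k^{T-1})=\frac1T\log\frac{p_k(T)}{p_k(0)}\to R_k,\qquad
\E|Y_k(t)|^2\to\sigma_k^2E_k=\Phi_k(R).
\end{align}

\textbf{Outer code:} Repeating the scheme produces a memoryless IC from $(\theta_1,\dots,\theta_K)$ to the output blocks. On this channel, use independent i.i.d.\ Gaussian codebooks and treat interference as noise. This achieves $I(\theta_k;Y_k^{T-1})$ bits per block for each user~\cite{EGK}. By the law of large numbers, the transmit and received powers of the random code converge in probability to those of the linear scheme. Taking $T$ large completes the proof.
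\end{IEEEproof}

\begin{remark}[\textbf{Two Estimation Errors}]
The global error $V_k$ contains nothing that the outputs have already revealed, which keeps the unpredictable part of the interference as small as the rate permits. Receiver $k$, however, needs its local error. The difference between the two errors does not involve $\theta_k$. All transmitters know it, so together they can deliver it to receiver $k$ alone.
\end{remark}

\subsection{An Outer Bound Region}

\begin{theorem}
\label{thm:outer}
Let $H$ satisfy~\eqref{eq:cond}. Every sequence of codes with rates $R$ and vanishing error probability has $\liminf Q_k\ge\Phi_k(R)$ for each $k$.
\end{theorem}

\begin{IEEEproof}
Fix $k$ and let $U_t=(W_k,Y^{t-1})$. This variable determines $X_k(0),\dots,X_k(t)$. For $j\ne k$ define
\begin{align}
T_j(t)=\frac{h_j^*\big(Y(t)-h_kX_k(t)\big)}{\|h_j\|}=\|h_j\|X_j(t)+\frac{h_j^*Z(t)}{\|h_j\|}.
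\end{align}
Let $Z^\perp(t)$ be the projection of $Z(t)$ on the orthogonal complement of $\{h_j:j\ne k\}$. By~\eqref{eq:cond}, the noises in the $T_j(t)$ are i.i.d.\ $\CN(0,1)$ and independent of $Z^\perp(t)$, and
\begin{align}
\label{eq:decomp}
Y(t)=h_kX_k(t)+\sum_{j\ne k}\frac{h_j}{\|h_j\|}T_j(t)+Z^\perp(t).
\end{align}
The $k$th coordinate of $Z^\perp(t)$ has variance $\kappa_0=1-\sum_{j\ne k}\kappa_{jk}\ge0$.

\begin{claim}
\label{claim:indep}
Given $U_t$, the pairs $(W_j,T_j(t))$, $j\ne k$, and the vector $Z^\perp(t)$ are mutually independent.
\end{claim}
\begin{IEEEproof}
Fix $W_k$ and the output sequence $y^{t-1}$. By~\eqref{eq:decomp}, the likelihood of the other messages is proportional to
\[
\prod_{j\ne k}\ \prod_{\tau<t}\exp\Big(-\big|T_j(\tau)-\|h_j\|X_j(\tau)\big|^2\Big).
\]
Here $T_j(\tau)$ is fixed by the conditioning, and $X_j(\tau)$ depends only on $W_j$ and $y^{\tau-1}$. The posterior of these messages is therefore a product. The claim follows because $X_j(t)$ is a function of $(W_j,U_t)$ and the noise at time $t$ is fresh.
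\end{IEEEproof}

Let $\eta_j(t,u)=h(T_j(t)\mid U_t=u)-\log\pi e$. By the claim and Fano's inequality,
\begin{align}
\label{eq:uplink}
\begin{split}
\sum_t\E\,\eta_j(t,U_t)&=\sum_tI(W_j;T_j(t)\mid U_t)=\sum_tI(W_j;Y(t)\mid U_t)\\
&=I(W_j;Y^{N-1}\mid W_k)\ge N(R_j-\epsilon_N),
\end{split}
\end{align}
where $\epsilon_N\to0$.

The entropy power inequality states that $2^{h(F+F')}\ge2^{h(F)}+2^{h(F')}$ for independent complex scalars $F,F'$ with densities and finite variances. Apply it to the $k$th coordinate of~\eqref{eq:decomp}, given $U_t=u$, omitting any term that is identically zero. This gives
\begin{align}
h(Y_k(t)\mid U_t=u)\ge\log\pi e+\log\Big(\kappa_0+\sum_{j\ne k}\kappa_{jk}2^{\eta_j(t,u)}\Big).
\end{align}
The right side is convex and nondecreasing in $(\eta_j)_{j\ne k}$. Consequently,
\begin{align*}
N(R_k-\epsilon_N)&\overset{(a)}{\le}\sum_t\big[h(Y_k(t))-h(Y_k(t)\mid U_t)\big]\\
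&\overset{(b)}{\le}N\log Q_k-N\log\Big(\kappa_0+\sum_{j\ne k}\kappa_{jk}2^{R_j-\epsilon_N}\Big).
\end{align*}
Step $(a)$ uses Fano's inequality and the fact that $U_t$ includes $(W_k,Y_k^{t-1})$. Step $(b)$ uses the Gaussian maximum entropy bound, Jensen's inequality and~\eqref{eq:uplink}. Letting $N\to\infty$ gives the result.
\end{IEEEproof}

\subsection{Exact Capacity Regions}

We say that a two-user channel has \emph{opposite phases} if $g_{11}g_{22}\bar g_{12}\bar g_{21}$ is a negative real number. For real gains this condition covers half of the sign patterns, with arbitrary magnitudes.

\begin{theorem}
\label{thm:region}
In each of the following cases, the capacity region is the set of nonnegative rate tuples that satisfy the stated inequalities.
\begin{enumerate}
\item[(a)] Let $H$ be invertible and satisfy~\eqref{eq:cond}, and impose $Q_k\le q_k$ for each $k$, where $q_k>1$. The inequalities are $\Phi_k(R)\le q_k$, $k=1,\dots,K$.
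\item[(b)] Let $H^*H=GI$, and impose $\sum_jP_j\le P$, where $P>0$. The inequality is
\begin{align}
\label{eq:lossless}
\sum_{k}\kappa_{kk}2^{R_k}+\sum_k\sum_{j\ne k}\kappa_{jk}2^{R_j+R_k}\le K+GP.
\end{align}
\item[(c)] Let $K=2$ with opposite phases, and impose $|g_{11}g_{12}|P_1+|g_{21}g_{22}|P_2\le P$, where $P>0$. With $\mu_1=|g_{12}g_{22}|$ and $\mu_2=|g_{11}g_{21}|$, the inequality is
\begin{align}
\label{eq:opposite}
\mu_1\big(\Phi_1(R)-1\big)+\mu_2\big(\Phi_2(R)-1\big)\le P\,|\det H|.
\end{align}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Each $\Phi_k$ is continuous and nondecreasing, is strictly increasing in $R_k$, and equals 1 at the origin. Part (a) is therefore immediate from Theorems~\ref{thm:inner} and~\ref{thm:outer}. Part (b) follows in the same way, since~\eqref{eq:conserve} turns the power constraint into a constraint on $\sum_kQ_k$.

For (c), opposite phases give $|\det H|=|g_{11}g_{22}|+|g_{12}g_{21}|>0$ and $\mu_1g_{11}\bar g_{21}+\mu_2g_{12}\bar g_{22}=0$. The correlation between the inputs then drops out of $\mu_1Q_1+\mu_2Q_2$, and every code satisfies
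\begin{align}
\label{eq:conserve2}
\mu_1(Q_1-1)+\mu_2(Q_2-1)=|\det H|\,\big(|g_{11}g_{12}|P_1+|g_{21}g_{22}|P_2\big).
\end{align}
The two theorems now apply as before.
\end{IEEEproof}

Part (c) also yields results under individual constraints, because the phases of $A_1$ and $A_2$ move power from one transmitter to the other.

\begin{corollary}
\label{cor:real}
Consider real two-user channels with opposite phases, under individual constraints. Then $C_{\sf sum}$ is at most the maximum of $R_1+R_2$ subject to~\eqref{eq:opposite} with $P=|g_{11}g_{12}|+|g_{21}g_{22}|$. Equality holds on a nonempty open subset of $\mathbb R^{2\times2}$. For any prescribed ratios $g_{12}/g_{11}$ and $g_{21}/g_{22}$ of opposite signs and different magnitudes, this subset contains channels with arbitrarily large sum capacity.
\end{corollary}
\begin{IEEEproof}
See the Appendix, which describes the subset explicitly.
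\end{IEEEproof}

\section{Sum Capacity with One Strong Cross Link}
\label{sec:strong}

We now allow arbitrary phases. Let $K=2$, let all four gains be nonzero, and impose individual constraints. For $0\le\rho\le1$ put $v=1-\rho^2$ and
\begin{align}
R_1(\rho)&=\log\big(1+v(\SNR_1+\INR_{12})\big),\\
R_2(\rho)&=\log\frac{1+\SNR_2+\INR_{12}+2\rho\sqrt{\SNR_2\,\INR_{12}}}{1+v\,\INR_{12}}.
\end{align}
The sum $R_1(\rho)+R_2(\rho)$ is one of the two sum-rate bounds in~\cite[Theorem~3]{SuhTse}. For $0<\rho<1$, let $r$ be the complex number of modulus $\rho$ for which $rg_{12}$ has the phase of $g_{22}$. Define
\begin{align}
\gamma=\begin{bmatrix}\gamma_1\\ \gamma_2\end{bmatrix}=h_2+rh_1,\qquad
A=2^{R_1(\rho)/2},\qquad B=\frac1A\Big(1-\frac{v\,h_1^*h_2}{r}\Big).
\end{align}
Note that $R_2(\rho)=\log\big(1+|\gamma_2|^2/(1+v\,\INR_{12})\big)$.

\begin{theorem}
\label{thm:strong}
Every such channel has $C_{\sf sum}\le\max_\rho\,[R_1(\rho)+R_2(\rho)]$. Let $0<\rho<1$. Suppose that $|B|>1$ and that, with $b=|B|^{-2}$,
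\begin{align}
\label{eq:c1}
2^{R_2(\rho)}&<1+\frac{(1-b)^2\|h_2\|^2}{1+b(1-b)\|h_2\|^2},\\
\label{eq:c2}
2^{R_1(\rho)+R_2(\rho)}&<1+\frac{|\gamma_1|^2}{1+v\,\SNR_1}.
\end{align}
Then $(R_1(\rho),R_2(\rho))$ lies on the boundary of the capacity region.

In particular, for any $\SNR_1\ge1/4$, $\SNR_2$ and $\INR_{12}$ there is a finite threshold such that, whenever $\INR_{21}$ exceeds it and whatever the phases,
\begin{align}
\label{eq:Csum}
C_{\sf sum}=\max_{0\le\rho\le1}\,[R_1(\rho)+R_2(\rho)].
\end{align}
\end{theorem}

\subsection{An Achievable Scheme}

The bound asks for $X_1=rX_2+V$, where $V$ is unpredictable from $W_2$ and the past outputs. This raises two difficulties. First, transmitter 1 must follow $X_2$ although it does not know $W_2$ in advance. Second, $V$ must carry information at a rate that requires both outputs, while receiver 1 has only one. We meet the first difficulty with an anticausal filter. For the second, the codewords of user 2 carry the missing part of the decoder to receiver 1. Receiver 2 already knows that part and loses nothing, as in broadcasting with receiver side information~\cite{KramerShamai}.

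Fix $0<R_k'<R_k(\rho)$ for $k=1,2$. Transmission proceeds in stages, each consisting of slots $t=0,\dots,T$. Each slot has $n$ channel uses, and all linear operations below act separately on the $n$ coordinates. We choose an integer $t_0$, then $T$, then the number of stages, and finally $n$, each sufficiently large. We analyze the system in which all decisions are correct. The true system agrees with it until the first wrong decision.

\textbf{Transmitter 2:} For $t_0\le t<T$, it selects a codeword $d(t)$ from a fresh i.i.d.\ $\CN(0,1)$ codebook. The codeword has two indices. One is a new part of $W_2$, of rate $R_2'$. The other, of rate $R_1(\rho)$, carries part of a \emph{share} from the previous stage, defined below. For all other $t$, set $d(t)=0$. Transmitter 2 sends
\begin{align}
X_2(t)=\sum_{i\ge-1}f_i\,d(t+i),\qquad f_{-1}=-\frac1{\bar B},\qquad f_i=\frac{1-b}{B^{i}}\quad(i\ge0).
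\end{align}
Summing geometric series shows that the shifts of $(f_i)$ are orthonormal. In particular $\E|X_2(t)|^2\le1$. Moreover,
\begin{align}
\label{eq:u}
u(t):=X_2(t+1)-BX_2(t)=-B\,d(t)+\frac{B}{\bar B}\,d(t-1)
\end{align}
involves no future codeword.

\textbf{Transmitter 1:} After slot $t$ it knows $Y(t)-h_1X_1(t)=h_2X_2(t)+Z(t)$. It subtracts the contribution of $d(t-1)$ and decodes $d(t)$. The wanted term has coefficient $1-b$, and the future codewords, treated as noise, have total power at most $b(1-b)$. Since transmitter 1 knows the share, decoding succeeds by~\eqref{eq:c1}. It then knows $u(t)$.

Let $m=\lfloor2^{TR_1'/2}\rfloor$. Transmitter 1 starts the stage with $X_1(0)=\theta$. This is a codeword for a new part of $W_1$, drawn i.i.d.\ uniformly from the grid with real and imaginary parts in $\{0,1/m,\dots,(m-1)/m\}$. With the row vector $L=v\,h_1^*/A^2$, it continues with
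\begin{align}
X_1(t+1)=A\big(X_1(t)-LY(t)\big)+r\,u(t).
\end{align}

Put $V=X_1-rX_2$ and $\tilde Y=Y-\gamma X_2=h_1V+Z$. The definition of $B$ is equivalent to $A(r-L\gamma)=rB$. Hence~\eqref{eq:u} gives
\begin{align}
\label{eq:Vstrong}
V(t+1)=A\big(V(t)-L\tilde Y(t)\big)=A^{-1}V(t)-ALZ(t).
\end{align}
Suppose for a moment that $V(0)$ were $\CN(0,v)$ and independent of everything else. Then $L\tilde Y(t)$ would be the conditional mean of $V(t)$ given $\tilde Y^t$, the variance of $V(t)$ would stay equal to $v$, and $\tilde Y(t)$ would be i.i.d.\ $\CN(0,I+vh_1h_1^*)$ and independent of $X_2$. The actual $V(t)$ differs from this stationary version by $A^{-t}$ times a variable with bounded second moment.

In particular, the average power of $X_1$ is at most $v+\rho^2+O(1/T)=1+O(1/T)$. A vanishing fraction of idle slots restores the power constraints with a strict margin. A transmitter falls silent if it would exceed its energy budget, which has vanishing probability by the law of large numbers.

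\textbf{Decoding the codewords $d(t)$:} Receiver $k$ sees $Y_k=\gamma_kX_2+\tilde Y_k$ and forms
\[
\sum_{\tau=0}^{t+1}\bar f_{t-\tau}Y_k(\tau).
\]
By orthonormality, this equals $\gamma_kd(t)$, plus independent noise of variance at most $1+v|g_{1k}|^2$, plus two error terms. One error term comes from the missing slots $\tau<0$, and the other from the transient in $V$. Their second moments tend to zero as $t\to\infty$, uniformly in $T$. Since $d(t)$ is Gaussian, linear estimation shows that its mutual information with this statistic is at least
\begin{align}
\log\Big(1+\frac{|\gamma_k|^2}{1+v|g_{1k}|^2}\Big)-\delta,\qquad t\ge t_0,
\end{align}
where $\delta\to0$ as $t_0\to\infty$. The $n$ coordinates are i.i.d., and the indices are independent of the current codebooks, so the packing lemma~\cite{EGK} applies. Receiver 2 knows the share, and decodes because $R_2'<R_2(\rho)$. Receiver 1 decodes both indices by~\eqref{eq:c2}. At the end of the stage, all four nodes know $X_2$.

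\textbf{The share:} Iterating the first equality in~\eqref{eq:Vstrong} gives
\begin{align}
\theta=rX_2(0)+F_1+F_2+A^{-T}V(T),\qquad
F_k=\frac{v\,\bar g_{1k}}{A^2}\sum_{t<T}A^{-t}\tilde Y_k(t).
\end{align}
Receiver 1 knows $rX_2(0)+F_1$. Receiver 2 and both transmitters know $F_2$. The share is obtained by rounding the real and imaginary parts of $F_2$ to multiples of $1/(2m)$ and reducing them modulo 1. It has $2\log m+2$ bits per coordinate. For large $T$ this is less than $(T-t_0)R_1(\rho)$, so the share fits into the next stage.

Once it has the share, receiver 1 adds $rX_2(0)+F_1$ and rounds to the grid modulo 1. A coordinate of $\theta$ is recovered whenever $|A^{-T}V(T)|<1/(4m)$. By Chebyshev's inequality, this fails with probability
\[
\epsilon_T=O\big(2^{-T(R_1(\rho)-R_1')}\big).
\]
By Fano's inequality, the code for $\theta$ can therefore carry $(1-\epsilon_T)\,2\log m-1$ bits per coordinate. The first stage uses a fixed share, and the last stage carries no new $\theta$. The resulting rates approach $(R_1',R_2')$, so $(R_1(\rho),R_2(\rho))$ is in the capacity region.

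\subsection{An Outer Bound}

Given a code, let $r'=\frac1N\sum_t\E[X_1(t)\bar X_2(t)]$. The average power of $X_1-r'X_2$ is at most $1-|r'|^2$, and $X_2(t)$ is a function of $(W_2,Y^{t-1})$. Hence
\begin{align}
N(R_1-\epsilon_N)\le\sum_t\Big[h\big(h_1(X_1(t)-r'X_2(t))+Z(t)\big)-h(Z(t))\Big]\le NR_1(|r'|).
\end{align}
Pass to a subsequence along which $|r'|\to\rho'$. Bounding $Q_2$ in terms of $|r'|$ and applying Theorem~\ref{thm:outer}, we obtain $R_1\le R_1(\rho')$ and
\begin{align}
\label{eq:R2outer}
R_2\le\log\frac{1+\SNR_2+\INR_{12}+2\rho'\sqrt{\SNR_2\,\INR_{12}}}{1+\kappa_{12}(2^{R_1}-1)}.
\end{align}
Since $\kappa_{12}\le1$, the sum of $R_1$ and the right side of~\eqref{eq:R2outer} is nondecreasing in $R_1$. Thus $R_1+R_2\le R_1(\rho')+R_2(\rho')$. Also, $R_1\ge R_1(\rho)$ forces $\rho'\le\rho$, and then $R_2\le R_2(\rho)$. The pair achieved above is therefore on the boundary.

\subsection{Matching the Bounds}

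The function $R_1(\rho)+R_2(\rho)$ does not depend on $g_{21}$. Its derivative is positive at $\rho=0$. At $\rho=1$ its derivative, in nats, is
\begin{align}
-2\,\SNR_1+\frac{2\sqrt{\SNR_2\,\INR_{12}}}{1+(\sqrt{\SNR_2}+\sqrt{\INR_{12}})^2}<-2\,\SNR_1+\frac12.
\end{align}
For $\SNR_1\ge1/4$ the maximum is thus attained at some $\rho\in(0,1)$. Fix this $\rho$ and let $\INR_{21}\to\infty$. Then $|\gamma_1|\to\infty$, $\|h_2\|\to\infty$, and $b=O(1/\|h_2\|^2)$, uniformly in the phases. So $|B|>1$ eventually, and the right sides of~\eqref{eq:c1} and~\eqref{eq:c2} tend to infinity. This proves~\eqref{eq:Csum} and completes the proof of Theorem~\ref{thm:strong}.

\begin{remark}[\textbf{An Example}]
Let $\SNR_1=\SNR_2=10$ and $\INR_{12}=1$. The maximizer is $\rho\approx0.405$, and the conditions hold for all $\INR_{21}\ge1000$ and all phases. The sum capacity of all these channels is the same, about $6.34$ bits/s/Hz. The scheme needs only one feedback link beyond those of~\cite{SuhTse}, from receiver 2 to transmitter 1.
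\end{remark}

\section{Role of Feedback}

\subsection{An Exact Count of Resources}

Suh and Tse explain the feedback gain in a deterministic model: feedback fills every signal level at the receivers, but a bit that reaches an unintended receiver still occupies a level there. Theorems~\ref{thm:inner} and~\ref{thm:outer} turn this picture into an identity for the Gaussian channel. At the optimum,
\begin{align}
\log Q_k=R_k+\log\Big(1+\sum_{j\ne k}\kappa_{jk}\big(2^{R_j}-1\big)\Big).
\end{align}
The left side is the resource available at receiver $k$, and the last term is the part taken by the other users. For lossless and opposite-phase channels, the transmit powers fix a weighted sum of the $Q_k$. This count then decides the capacity region.

\subsection{Half of the Cooperative Capacity at Every SNR}

If all rates equal $\bar R$, the left side of~\eqref{eq:lossless} is at most $K2^{2\bar R}$. Every user of a lossless network can therefore achieve $\frac12\log(1+GP/K)$. The sum of these rates is exactly half of the capacity with fully cooperating transmitters and receivers, for every $K$ and every power.

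\section{Discussion}

\subsection{Comparison to Related Work~\cite{SuhTse}}

For the channel~\eqref{eq:twouser}, the following table compares~\eqref{eq:Csym} with the bounds of~\cite[Theorem~1]{SuhTse}, in bits/s/Hz.
\begin{center}
\begin{tabular}{cc|ccc}
$\SNR$&$\INR$&inner bound&capacity&outer bound\\ \hline
1&1&0.75&1.00&1.28\\
100&10&4.60&4.92&5.25\\
10&100&3.33&3.46&3.77
\end{tabular}
\end{center}
As $\INR\to\infty$, formula~\eqref{eq:Csym} equals $\log\big((\SNR+\INR)/\sqrt{\INR}\big)+o(1)$. This recovers the generalized degrees of freedom $\max(1-\alpha/2,\alpha/2)$, where $\alpha=\log\INR/\log\SNR$, and supplies the constant term.

The approximate region of~\cite{SuhTse} has a flat sum-rate face. By Theorem~\ref{thm:sym}, the exact region of~\eqref{eq:twouser} has none, since only one point attains the sum capacity.

\subsection{Closing the Remaining Gap}

\emph{General phases:} For two users and invertible $H$, Theorem~\ref{thm:region}(a) identifies the received powers that each rate pair requires. The remaining question is how cheaply the transmitters can produce them. In general the cheapest way uses a single beam for both receivers, whereas~\eqref{eq:scheme} sends two different corrections.

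\emph{Local feedback:} When each transmitter hears only its own receiver, all of our capacity formulas remain outer bounds. We do not know whether they can be attained in that model.

\section{Conclusion}

With feedback to all transmitters, we have found the exact capacity region of lossless $K$-user Gaussian ICs under a total power constraint, and their symmetric capacity under individual constraints when the direct links are equally strong. Both come from one relation between rates and received powers, which also covers every invertible two-user channel. Under individual constraints, the two-user sum capacity is now known on an open set of real channels and on an open set of complex channels. On the latter, the outer bound of Suh and Tse is exact.

\appendix[Proof of Corollary~\ref{cor:real}]

The upper bound follows from Theorem~\ref{thm:region}(c). With $E_k=2^{R_k}$, inequality~\eqref{eq:opposite} has the form
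\begin{align}
\label{eq:abb}
aE_1E_2+b_1E_1+b_2E_2\le b_0,\qquad b_1=\mu_1\kappa_{22},\quad b_2=\mu_2\kappa_{11},
\end{align}
with $a,b_0>0$. By the arithmetic--geometric mean inequality, $E_1E_2$ is largest at the boundary point with $b_1E_1=b_2E_2$. This point depends continuously on $H$. Suppose that it has $E_1,E_2>1$. We compute the individual powers that the scheme of Theorem~\ref{thm:inner} uses there.

\textbf{Steady state:} Let $\beta_k(z)=(1-A_kz)/(1-z/\bar A_k)$, so that $\beta_k(0)=1$ and $|\beta_k|^2=E_k$ on the unit circle. Let $j\neq k$. Given $\theta_k$, the new information in $Y(t)$ is $h_jV_{j|k}(t)+Z(t)$. The variable in~\eqref{eq:Vjk} therefore satisfies
\[
V_{j|k}(t+1)=\frac{V_{j|k}(t)}{\bar A_j}-\Big(A_j-\frac1{\bar A_j}\Big)\frac{h_j^*Z(t)}{\|h_j\|^2}.
\]
By~\eqref{eq:local} and~\eqref{eq:prec}, the process $e_k=Y_k-S_k$ obeys a linear recursion whose coefficients converge to those of
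\[
e_k(t+1)=\frac{e_k(t)}{\bar A_k}-\Big(A_k-\frac1{\bar A_k}\Big)S_k(t).
\]
Both recursions are stable, so the second moments of $Y$ converge to those of the stationary process
\begin{align}
\label{eq:stationary}
Y_k=\beta_k\Big[Z_k+(\beta_j-1)\frac{g_{jk}\,h_j^*Z}{\|h_j\|^2}\Big].
\end{align}
Let $n_1=(-g_{12},g_{11})^T$ and $n_2=(g_{22},-g_{21})^T$. For real gains,~\eqref{eq:stationary} reads
\[
\|h_2\|^2Y_1=\beta_1(\beta_2g_{21}h_2+g_{22}n_2)^TZ,\qquad
\|h_1\|^2Y_2=\beta_2(\beta_1g_{12}h_1+g_{11}n_1)^TZ.
\]
Put $s=h_1^Th_2$ and $\Delta=\det H$. Integrating over the unit circle gives
\begin{align}
\label{eq:cross}
\E[Y_1\bar Y_2]=\frac{E_1E_2\,g_{12}g_{21}s+\Delta(E_1g_{12}g_{22}+E_2g_{11}g_{21})-\omega\,g_{11}g_{22}s}{\|h_1\|^2\|h_2\|^2},
\end{align}
where $\omega=1+(E_1-1)(E_2-1)/(\bar A_1A_2-1)$ is the mean of $\beta_1\bar\beta_2$. From $\Cov(Y)=I+H\Cov(X)H^T$ we get
\begin{align}
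\label{eq:P1}
P_1=\frac{g_{22}^2(\Phi_1-1)+g_{21}^2(\Phi_2-1)-2g_{21}g_{22}\operatorname{Re}\E[Y_1\bar Y_2]}{\Delta^2}.
\end{align}
Let $P_j^\pm$ be the stationary powers for $\bar A_1A_2=\pm\sqrt{E_1E_2}$. If $s\ne0$, then $P_1^+\ne P_1^-$.

\textbf{The open set:} Let $\mathcal O$ consist of the real opposite-phase channels for which $E_1,E_2>1$ and for which 1 lies strictly between $P_1^+$ and $P_1^-$. This set is open by continuity. For $H\in\mathcal O$, time sharing between the two phases gives $P_1=1$. If one of these phases makes some $\alpha_k$ vanish, we use a nearby phase instead. Identity~\eqref{eq:conserve2} then forces $P_2=1$, and the upper bound is attained.

\textbf{Nonemptiness:} Start with any real channel having the prescribed ratios. It has opposite phases, and
\[
s=g_{11}g_{22}\Big(\frac{g_{12}}{g_{11}}+\frac{g_{21}}{g_{22}}\Big)\ne0.
\]
Choose $E_1,E_2>1$, as large as desired, with $b_1E_1=b_2E_2$. Let $\bar P_j=(P_j^++P_j^-)/2>0$, and multiply column $j$ of $H$ by $\sqrt{\bar P_j}$. This scaling preserves the prescribed ratios, the $\kappa_{jk}$, the ratio $b_1/b_2$ and the process~\eqref{eq:stationary}. It replaces $P_j^\pm$ by $P_j^\pm/\bar P_j$, whose average over the two signs is 1. By~\eqref{eq:conserve2}, the chosen $(E_1,E_2)$ is on the boundary of~\eqref{eq:abb} for the scaled channel, so it is the maximizer. The scaled channel therefore lies in $\mathcal O$ and has $C_{\sf sum}=\log(E_1E_2)$.

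\begin{thebibliography}{99}

\bibitem{Shannon}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.

\bibitem{SK}
J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback, Part I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.

\bibitem{Ozarow}
L.~H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{SuhTse}
C.~Suh and D.~Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011; arXiv:1005.3338.

\bibitem{Kramer04}
G.~Kramer, ``Correction to `Feedback strategies for white Gaussian interference networks', and a capacity theorem for Gaussian interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, 2004.

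\bibitem{Kramer02}
G.~Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{GLSW}
M.~Gastpar, A.~Lapidoth, Y.~Steinberg, and M.~Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{Truong}
L.~V. Truong and H.~Yamamoto, ``On the capacity of symmetric $M$-user Gaussian interference channels with feedback,'' arXiv:1807.10881.

\bibitem{Sahai}
A.~Sahai, V.~Aggarwal, M.~Yuksel, and A.~Sabharwal, ``Capacity of all nine models of channel output feedback for the two-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013; arXiv:1104.4805.

\bibitem{Mohajer}
S.~Mohajer, R.~Tandon, and H.~V. Poor, ``On the feedback capacity of the fully connected $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013; arXiv:1110.6487.

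\bibitem{PSD}
D.~S. Papailiopoulos, C.~Suh, and A.~G. Dimakis, ``Feedback in the $K$-user interference channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{Gastpar}
M.~Gastpar, ``On capacity under receive and spatial spectrum-sharing constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~2, 2007.

\bibitem{JafarGoldsmith}
S.~A. Jafar and A.~J. Goldsmith, ``On the capacity of the vector MAC with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~7, 2006.

\bibitem{Bergmans}
P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{OzarowLeung}
L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{EGK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

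\bibitem{KramerShamai}
G.~Kramer and S.~Shamai (Shitz), ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

\end{thebibliography}

\end{document}
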